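\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\wPP}{\widehat{\mathsf{P}}}
\newcommand{\PRTTT}{\textup{Pr}^{\textup{t}\pm}}
\newcommand{\vCat}{\widehat{\operatorname{Cat}}_\dagger}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\RRR}{\mathcal{R}}
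\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\cn}{\textup{cn}}
\newcommand{\id}{\textup{id}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Def}{\operatorname{Deform}}

\begin{document}

\title{Categorified Koszul duality without finiteness and patching of higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
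\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the connective algebras for which the categorified Koszul duality of $t$-structured $(\infty,n)$-categories holds. We also prove a form of the duality that needs neither a base field nor a finiteness assumption.

We begin with the background. Deformations of a $k$-linear stable $\infty$-category need not form a formal moduli problem; see \cite[X, Section 5.3]{DAG} and \cite{IH}, and \cite{Ch} for higher categories. Iwanari overcame this by adding complete $t$-structures, first for $n=1$ \cite{IH} and then for every $n\ge1$ \cite{Iw}. Write $\PP_n=n\PRTTT_k$ for the $\infty$-category of complete $t$-structured $k$-linear presentable $(\infty,n)$-categories. An $\E_{n+1}$-algebra $R$ has an $n$-fold iterated module category $\theta^nR=(n-1)\PRTTT_R$. It is an algebra in $\PP_n$, and its modules are the $R$-linear objects of $\PP_n$. If $R$ is augmented, with Koszul dual $\DD_{n+1}(R)$, then base change along $R\to k$ lifts to a functor
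\[
\widehat{\Phi}_R:\RMod_{\theta^nR}(\PP_n)\longrightarrow\LMod_{\theta^n\DD_{n+1}(R)}(\PP_n).
\]
The main theorem of \cite{Iw} says that $\widehat{\Phi}_R$ is an equivalence when $k$ is a field and $R$ is almost Artin. This means that $R$ is connective, $\pi_0R$ is local, and every $\pi_iR$ is finite dimensional. The proof uses the biduality of $R$ and Ind-coherent sheaves. It does not cover $k\oplus V$ for an infinite dimensional $V$, or $k[[x]]$, or $\ZZ[x]/(x^2)$, or the lifting problem along $\ZZ/p^2\to\mathbf{F}_p$. So we ask:
\begin{center}
Over which rings are complete $t$-structured $(\infty,n)$-categories governed by Koszul duality?
\end{center}

\vspace{2mm}

{\it Categorified Koszul duality.}
Let $k$ be any connective $\E_\infty$-ring and let $n\ge1$. In this generality the algebra $\DD_{n+1}(R)$ loses too much information. We replace it by an $\E_n$-monoidal $\infty$-category, in which $\DD_{n+1}(R)$ appears as the endomorphism algebra of the unit. Call a $\theta^nR$-module {\it torsion} if it lies in the closure under small colimits of the modules restricted along $R\to k$.

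\begin{Theorem}
\label{main1}
Let $R$ be a connective augmented $\E_{n+1}$-algebra over $k$, and put $J=\ker(\pi_0R\to\pi_0k)$. There is a canonical $\E_n$-algebra $\KKK_n(R)$ in $\PP_1$, with underlying category $\RMod_{\BAR^nR}$ and unit $k$, such that base change along $R\to k$ lifts to
\[
\Phi_R:\RMod_{\theta^nR}(\PP_n)\longrightarrow\LMod_{\theta^{n-1}\KKK_n(R)}(\PP_n).
\]
\begin{enumerate}
\item The restriction of $\Phi_R$ to the torsion modules is always an equivalence.
\item The functor $\Phi_R$ is an equivalence if and only if $J$ is nilpotent.
\end{enumerate}
\end{Theorem}

The next result says exactly when the algebra $\DD_{n+1}(R)$ suffices.

\begin{Theorem}
\label{main2}
Suppose moreover that $k$ is an ordinary regular noetherian ring.
\begin{enumerate}
\item The canonical map $\theta\DD_{n+1}(R)\to\KKK_n(R)$ is an equivalence if and only if every $\pi_i(k\otimes_Rk)$ is finitely generated over $k$. In that case $\widehat{\Phi}_R$ is an equivalence on torsion modules.
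\item The functor $\widehat{\Phi}_R$ is an equivalence if and only if $J$ is nilpotent and every $\pi_iR$ is finitely generated over $k$.
\end{enumerate}
\end{Theorem}

Part (1) applies to every noetherian $R$. Over a field, part (2) consists of the theorem of \cite{Iw} and its converse. Over a field we also describe the target of $\widehat{\Phi}_R$ for every augmented $R$, connective or not. It is the $\infty$-category of sheaves of $(\infty,n)$-categories on the formal spectrum of $R$ (Corollary~\ref{formal}).

\vspace{2mm}

{\it Patching.}
Both theorems rest on the following one, in which neither an augmentation nor nilpotence occurs (see Theorem~\ref{patching}). Here $k$ may be the sphere spectrum.

\begin{Theorem}
\label{main3}
On connective $\E_{n+1}$-algebras over $k$, the functor $R\mapsto\RMod_{\theta^nR}(\PP_n)$ preserves every fiber product $R_1\times_{R_3}R_2$ for which $\pi_0R_1\to\pi_0R_3$ is surjective. It also preserves the limit of every Postnikov tower.
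\end{Theorem}

The proof is an induction on $n$. Base change of linear categories has a left adjoint. This reduces the inductive step to a statement about functors on $\E_n$-algebras, which we prove by a convergent sequence of elementary modifications.

\vspace{2mm}

{\it Deformation theory.}
Every $\DDD\in\PP_n$ has an $\E_n$-monoidal center $\ZZZ(\DDD)$ and Hochschild cohomology $\HH^\bullet(\DDD/k;M)$ with coefficients in a connective $k$-module $M$. Both are formed in the enlarged universe. Its space of deformations $\Def_\DDD(R)$ is defined for every map of connective $\E_{n+1}$-rings $R\to k$, where $R$ need not be a $k$-algebra (see Section~\ref{deformsec}).

\begin{Theorem}
\label{main4}
Let $\DDD$ be any object of $\PP_n$.
\begin{enumerate}
\item The functor $\Def_\DDD$ preserves the limits named in Theorem~\ref{main3}.
\item If $R$ is a connective augmented $k$-algebra and $J$ is nilpotent, then $\Def_\DDD(R)$ is the space of $\E_n$-algebra maps $\KKK_n(R)\to\ZZZ(\DDD)$.
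\item For every connective $k$-module $M$, we have $\Def_\DDD(k\oplus M)\simeq\Omega^\infty(\HH^\bullet(\DDD/k;M)[n+1])$.
\item Let $R\to k\oplus M[1]$ be a map of connective $\E_{n+1}$-rings over $k$, and put $R'=R\times_{k\oplus M[1]}k$. A deformation of $\DDD$ to $R$ determines a class in $\HH^{n+2}(\DDD/k;M)$. This class vanishes if and only if the deformation lifts to $R'$.
\end{enumerate}
\end{Theorem}

Theorems 1.2 and 1.3 of \cite{Iw} treat Artin algebras over a field, for $\DDD$ whose Hochschild cohomology exists in the small universe. Theorem~\ref{main4} also applies in mixed characteristic (Example~\ref{witt}).

\vspace{2mm}

{\it Earlier work.}
For connective modules, which is the case $n=0$, Theorem~\ref{main3} is due to Lurie; see \cite[Theorem 16.2.0.2]{SAG} for fiber products. For $n=1$ and Artin $R$ over a field, the monoidal category $\KKK_1(R)$ was studied in \cite{CKDA}, where it is identified with the left completion of $\LMod_{\DD_2(R)}$. The idea of lowering $n$ by a bar construction comes from \cite{Iw}. We use the foundational material of \cite[Section 3]{Iw}, but not the duality theorems of \cite{IH}, \cite{CKDA} or \cite{Iw}. Other Morita-theoretic forms of $\E_n$-Koszul duality were proved by Matsuoka \cite{Ma} for positively filtered algebras, and by Pascaleff, Pavia and Sibilla \cite{PPS} for algebras attached to topological spaces. Complete $t$-structures play a similar role in Stefanich's work on $1$-affineness \cite{SteT}. Further ideas are credited where we use them.

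Two questions are not addressed here. We do not classify the nonconnective $R$ for which $\widehat{\Phi}_R$ is an equivalence. We also make no claim that the spaces in Theorem~\ref{main4} are small.

Section~\ref{Pre} collects the facts that we quote. Section~\ref{patchsec} proves Theorem~\ref{main3} and a nilpotence criterion. Theorems~\ref{main1}, \ref{main2} and \ref{main4} are proved in Sections~\ref{KDsec}, \ref{algsec} and \ref{deformsec}.

\section{Preliminaries}
\label{Pre}

\subsection{Notation}
We work with $\infty$-categories as in \cite{HA}. Throughout, $k$ is a connective $\E_\infty$-ring.
\begin{itemize}
\item Gradings are homological, except that $\HH^i$ means $\pi_{-i}\HH^\bullet$.
\item $\mathbb{U}\in\mathbb{V}$ are universes. Small means $\mathbb{U}$-small, and $\kappa_0$ is the cardinality of $\mathbb{U}$.
\item $\vCat$ is the symmetric monoidal $\infty$-category of $\mathbb{V}$-small $\infty$-categories with small colimits, and functors preserving them. Unit objects are written $\uni$.
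\item $\Alg_m$ denotes $\E_m$-algebras. We identify $\Alg_{m+1}$ with $\Alg_1(\Alg_m)$ \cite[5.1.2.2]{HA}, and call the resulting associative multiplication the {\it outer} one. Reversing it exchanges left and right modules, so our results on left modules also hold for right modules.
\item For an augmented $\E_{m+1}$-algebra $R$, $\BAR R=k\otimes_Rk$ is formed with the outer multiplication. It is an augmented $\E_m$-algebra.
\end{itemize}

\subsection{$t$-structured presentable higher categories}
Put $\PP_0=\Mod_k^{\cn}$, the $\infty$-category of connective $k$-modules. Let $\PP_1=\PRTTT_k$. Its objects are the $k$-linear presentable stable $\infty$-categories with an accessible $t$-structure that is left and right complete in the sense of \cite[1.2.1]{HA}. Its morphisms are the linear, colimit-preserving, right $t$-exact functors.

We identify an object of $\PP_1$ with its connective part. This makes $\PP_1$ a symmetric monoidal localization of $\Mod_{\PP_0}(\textup{Pr})$, where the localization functor stabilizes and then left completes (\cite[VIII, Section 4.6]{DAG}, \cite[Sections 3.1, 3.3]{Iw}). In particular, limits in $\PP_1$ are limits of connective parts. Left completeness says that $\MMM\simeq\lim_t\tau_{\le t}\MMM$ for $\MMM\in\PP_1$.

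For $j\ge1$, let $\PP_{j+1}=(j+1)\PRTTT_k$ be the $\infty$-category of $\kappa_0$-compact objects of $\Mod_{\PP_j}(\vCat)$ \cite{Ste}, \cite{Iw}. Each $\PP_j$ is a commutative algebra in $\vCat$. Let $\wPP_j=\Ind_{\kappa_0}(\PP_j)$, formed in $\mathbb{V}$. The inclusion $\PP_j\subset\wPP_j$ is symmetric monoidal and preserves small colimits. By \cite[5.1.4, 5.1.7]{Ste}, we have $\wPP_{j+1}=\Mod_{\PP_j}(\vCat)$ for $j\ge1$, while $\wPP_1\subset\Mod_{\PP_0}(\vCat)$ consists of the $\kappa_0$-filtered colimits of objects of $\PP_1$.

\subsection{Higher module categories}
For $j\ge0$ and $A\in\Alg_1(\PP_j)$, put $\theta A=\LMod_A(\PP_j)\in\PP_{j+1}$, pointed by the free module $A$. We use the following facts.
\begin{enumerate}
\item[(F1)] The functor $\theta:\Alg_1(\PP_j)\to(\PP_{j+1})_{\uni/}$ is fully faithful and symmetric monoidal \cite[4.8.5.5, 4.8.5.16]{HA}.

\item[(F2)] The object $\theta A$ is dualizable, with dual $\RMod_A(\PP_j)$. For $\MMM\in\wPP_{j+1}$ there is an equivalence $\LMod_A(\MMM)\simeq\Fun_{\PP_j}((\theta A)^\vee,\MMM)$, natural for base change in $A$ \cite[4.8.4.1, 4.8.4.6, 4.8.4.8]{HA}.

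\item[(F3)] Let $X\in\MMM\in\wPP_{j+1}$. The functor $Z\mapsto\Map(Z\otimes X,X)$ on $\PP_j$ sends small colimits to limits, so it is represented by some $\End(X)\in\wPP_j$. This is an algebra which classifies module structures on $X$ \cite[4.7.1.40, 4.7.1.41]{HA}. Hence the $\Ind_{\kappa_0}$-extension of $\theta$ has the right adjoint $(\MMM,X)\mapsto\End(X)^{op}$.

\item[(F4)] For a possibly nonconnective $D\in\Alg_1(\Mod_k)$, give $\LMod_D$ the $t$-structure whose connective part is generated by $D$ under colimits and extensions. Its $t$-truncated objects are the modules with $\pi_i=0$ for $i>t$. Let $\theta D\in\PP_1$ be the left completion; this does not change the truncated objects. We obtain a symmetric monoidal functor $\theta:\Alg_1(\Mod_k)\to(\PP_1)_{\uni/}$ extending the previous one. Its right adjoint $\mathsf{E}$ sends $(\MMM,X)$ to the opposite of the endomorphism spectrum of $X$ \cite[Sections 3.1, 3.4]{Iw}.
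\end{enumerate}

Since $\theta$ is symmetric monoidal, the adjunctions in (F3) and (F4) pass to $\E_m$-algebras. Iteration gives symmetric monoidal functors $\theta^n:\Alg_{m+n}(\Mod_k)\to\Alg_m(\PP_n)$ which preserve small colimits. Here $\Alg_0(\PP_n)=(\PP_n)_{\uni/}$. In particular, $\theta^n:\Alg_n(\Mod_k)\to\PP_n$ preserves weakly contractible colimits and relative tensor products.

\subsection{Koszul duals and the Amitsur complex}
Let $\epsilon:R\to k$ be an augmented $\E_m$-algebra. Its Koszul dual $\DD_m(R)$ represents the functor which sends $C\in\Alg_m(\Mod_k)$ to the space of $\E_m$-maps $R\otimes_kC\to k$ extending $\epsilon$. The universal such map is the Koszul pairing, and it provides the augmentation of $\DD_m(R)$ \cite[X, Section 4.4]{DAG}.

Let $R\to S$ be a map of $\E_1$-algebras, with fiber $I$ viewed as an $R$-bimodule. Its Amitsur complex $S^\bullet$ has terms $S^p=S^{\otimes_R(p+1)}$. By \cite[1.2.4.17]{HA}, $\Tot_{m-1}S^\bullet$ is the limit of the punctured cube $(R\to S)^{\otimes_Rm}$. So there is an equivalence over $R$
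\begin{equation}
\label{amitsur}
\fib(R\to\Tot_{m-1}S^\bullet)\simeq I^{\otimes_Rm}.
\end{equation}

\section{Patching of higher categories}
\label{patchsec}

\subsection{The patching theorem}

\begin{Definition}
A {\it patching diagram} is a cone $R\to(R_i)_{i\in K}$ in $\Alg_m(\PP_0)$ of one of the following two kinds.
\begin{enumerate}
\item A {\it Milnor square}: $K=(1\to3\leftarrow2)$, the map $\pi_0R_1\to\pi_0R_3$ is surjective, and $R\simeq R_1\times_{R_3}R_2$. Such a square is also Cartesian in $\Mod_k$.
\item A {\it convergent tower}: $K=\NN^{op}$, and for each $t$ the map $\tau_{\le t}R\to\tau_{\le t}R_i$ is an equivalence for $i\gg0$.
\end{enumerate}
\end{Definition}

For $\MMM\in\wPP_{n+1}$ and $R\in\Alg_{n+1}(\PP_0)$, put $\MMM_R=\LMod_{\theta^nR}(\MMM)$. A map $f:R\to S$ gives a base change functor $f^*:\MMM_R\to\MMM_S$. Its right adjoint is the restriction $f_*$.

\begin{Theorem}
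\label{patching}
Let $n\ge0$ and $\MMM\in\wPP_{n+1}$. For every patching diagram of $\E_{n+1}$-algebras, base change is an equivalence $\iota:\MMM_R\to\lim_{i\in K}\MMM_{R_i}$.
\end{Theorem}

Theorem~\ref{main3} is the case $\MMM=\PP_n$. By (F2) and the Yoneda lemma, the theorem for all $\MMM\in\PP_{n+1}$ implies that
\begin{equation}
\label{dualform}
\colim_{i\in K^{op}}(\theta^{n+1}R_i)^\vee\simeq(\theta^{n+1}R)^\vee\quad\textup{in }\PP_{n+1}.
\end{equation}
Conversely, (\ref{dualform}) implies the theorem for all $\MMM\in\wPP_{n+1}$.

We argue by induction on $n$. The initial case follows Lurie's argument for modules \cite[Section 16.2]{SAG}. It is the only step of the induction that uses completeness directly.

\begin{Lemma}
Theorem~\ref{patching} holds for $n=0$.
\end{Lemma}

\begin{proof}
We may assume $\MMM\in\PP_1$. The action of $\PP_0$ on $\tau_{\le t}\MMM$ factors through $\tau_{\le t}\PP_0$. So $\LMod_R(\tau_{\le t}\MMM)$ depends only on $\tau_{\le t}R$. Since $\MMM\simeq\lim_t\tau_{\le t}\MMM$, the case of a tower follows by interchanging two limits.

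Now take a Milnor square and an object $X=(X_i)$ of the limit. In the stabilization of $\MMM$, the fiber $\fib(R_1\to R_3)\otimes_{R_1}X_1$ of $X_1\to X_3$ is connective. Hence the stable fiber product $GX=X_1\times_{X_3}X_2$ lies in $\MMM$. The functor $G$ is right adjoint to $\iota$ and preserves cofibers. The unit $\id\to G\iota$ is an equivalence, because the square is Cartesian as a square of right $R$-module spectra.

It remains to show that $G$ is conservative. By taking cofibers, it is enough to show that $GX=0$ implies $X=0$. If $GX=0$, then $X_1\oplus X_2\simeq X_3$, so $X_2\simeq\cofib(R_1\to R_3)\otimes_{R_1}X_1$. Suppose that $X_1$ is $c$-connective. Then $X_2$ is $(c+1)$-connective. So are $X_3\simeq R_3\otimes_{R_2}X_2$ and its summand $X_1$. Thus each $X_i$ is $c$-connective for every $c$, and it vanishes by completeness.
\end{proof}

\subsection{A left adjoint of base change}
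The next statement is familiar for rigid monoidal categories \cite{Gai}. The argument with adjoints of units and counits is that of \cite[Remark 3.4.22]{Lu}.

\begin{Proposition}
\label{ambi}
Let $n\ge1$ and let $f:R\to S$ be a map in $\Alg_{n+1}(\PP_0)$. Put $\RRR=\theta^nR$ and $\SSS=\theta^nS$. The maps $\eta:\RRR\to\SSS$ and $\mu:\SSS\otimes_\RRR\SSS\to\SSS$ have right adjoints $\eta^r$ and $\mu^r$, as maps of $\RRR$-bimodules and of $\SSS$-bimodules respectively. They are the counit and the unit of an adjunction in which $f_*$ is left adjoint to $f^*$. This holds for left modules and for right modules in any $\MMM\in\wPP_{n+1}$.
\end{Proposition}

\begin{proof}
We have $\SSS\otimes_\RRR\SSS\simeq\theta^n(S\otimes_RS)$. So both $\eta$ and $\mu$ are base change functors $\LMod_a(\PP_{n-1})\to\LMod_b(\PP_{n-1})$ along algebra maps $a\to b$. Their right adjoints are restriction functors. These preserve small colimits and commute with the action of $\PP_{n-1}$.

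The right adjoint of a bimodule map is a lax bimodule map \cite[7.3.2]{HA}. Consider the $x\in\RRR$ for which $x\otimes\eta^r(y)\to\eta^r(x\otimes y)$ is an equivalence for all $y$. They are closed under small colimits. They include the image of the unit $\PP_{n-1}\to\RRR$, which consists of the free modules and generates $\RRR$. So $\eta^r$ is left linear. The same argument applies on the right, and to $\mu^r$.

Bimodules in $\PP_n$ form an $(\infty,2)$-category whose $2$-morphisms are the linear natural transformations. The relative tensor product is $\PP_n$-linear in each variable, hence a $2$-functor, and so it preserves adjunctions. We may therefore take right adjoints in the identities $\mu\circ(\id\otimes\eta)\simeq\id$ and $\mu\circ(\eta\otimes\id)\simeq\id$. This gives
\[
(\id\otimes\eta^r)\circ\mu^r\simeq\id,\qquad(\eta^r\otimes\id)\circ\mu^r\simeq\id,
\]
as maps of $\SSS$-$\RRR$-bimodules and of $\RRR$-$\SSS$-bimodules respectively. These are the triangle identities for the asserted adjunction.
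\end{proof}

\begin{Corollary}
\label{cogen}
Let $n\ge1$. A morphism of $\MMM_R$ is an equivalence if $\Map(-,\theta^nR\otimes Z)$ inverts it for every $Z\in\MMM$.
\end{Corollary}

\begin{proof}
Proposition~\ref{ambi} for $k\to R$ gives $\Map_{\MMM_R}(Y,\theta^nR\otimes Z)\simeq\Map_\MMM(Y,Z)$, and the forgetful functor is conservative.
\end{proof}

\subsection{The inductive step}
Let $n\ge1$ and assume Theorem~\ref{patching} for $n-1$. Fix $\MMM$ and a patching diagram $(f_i:R\to R_i)_{i\in K}$ of $\E_{n+1}$-algebras.

By an {\it $R_i$-algebra} we mean an object of $\LMod_{R_i}(\Alg_n(\PP_0))$. Base changes, limits and truncations of such algebras are computed in $\PP_0$. A {\it system of algebras} $B$ consists of an $R_i$-algebra $B_i$ for each $i\in K$, and an $R_i$-algebra map $B_i\to B_{i'}$ for each generating arrow $i\to i'$ of $K$. It is {\it coCartesian} if the maps $R_{i'}\otimes_{R_i}B_i\to B_{i'}$ are equivalences. Systems of objects of the $\MMM_{R_i}$ are defined in the same way, and the coCartesian ones form $\LLL=\lim_i\MMM_{R_i}$. In both settings, the space of maps from a coCartesian system $X$ to any system $Y$ is $\lim_i\Map(X_i,Y_i)$.

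Fix $X\in\LLL$ and $Z\in\MMM$. For an $R_i$-algebra $C$ and a system of algebras $B$, put
\[
h_i(C)=\Map_{\MMM_{R_i}}(X_i,\theta^nC\otimes Z),\qquad h(B)=\lim_ih_i(B_i).
\]
These functors have two properties.
\begin{enumerate}
\item[(a)] If $i\to i'$ is an arrow of $K$ and $C$ is an $R_{i'}$-algebra, then $h_i(C)\simeq h_{i'}(C)$.
\item[(b)] If a cone of $R_i$-algebras is a patching diagram of $\E_n$-algebras, then $h_i$ sends it to a limit diagram.
\end{enumerate}
Property (a) holds because $X$ is coCartesian. For (b), let $C_\bullet$ be such a cone. For $Y\in\MMM$ we have
\[
\Map_\MMM(Y,\theta^nC_\bullet\otimes Z)\simeq\Map_\MMM((\theta^nC_\bullet)^\vee\otimes Y,Z).
\]
This is a limit diagram by (\ref{dualform}) for $n-1$. So $\theta^nC_\bullet\otimes Z$ is a limit diagram in $\MMM$, and hence in $\MMM_{R_i}$ \cite[4.2.3.3]{HA}.

The following lemma is the main step. The alternating construction in its proof is an algebraic counterpart of W\"arn's zigzag construction for path spaces of pushouts \cite{Wa}.

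\begin{Lemma}
\label{key}
Let $j\in K$, with $j\ne3$ in the case of a Milnor square. Let $A$ be the coCartesian system $A_i=R_i\otimes_RR_j$. Then the map $h(A)\to h_j(A_j)\to h_j(R_j)$ induced by multiplication is an equivalence.
\end{Lemma}

\begin{proof}
Consider first a tower. We discard the indices $i<j$. Multiplication maps $A$ to the constant system $B_i=R_j$, and $h(B)\simeq h_j(R_j)$ by (a). The map $A_i\to R_j$ has a section with cofiber $\cofib(f_i)\otimes_RR_j$. So for each $t$ the map $\tau_{\le t}A_i\to\tau_{\le t}B_i$ is an equivalence for $i\gg0$. Applying (b) to Postnikov towers, we get
\[
h(A)\simeq\lim_th(\tau_{\le t}A)\simeq\lim_th(\tau_{\le t}B)\simeq h(B).
\]

Now consider a Milnor square. For a map of systems $u:A\to B$, let $I_i$ be the fiber of $A_i\to B_i$ in $\Mod_k$. For $c\ge0$, call $u$ a {\it $c$-approximation} if all $I_i$ are $c$-connective and $I_1\oplus I_2\to I_3$ is an equivalence. The last condition says that $u$ induces an equivalence $A_1\times_{A_3}A_2\simeq B_1\times_{B_3}B_2$ of fiber products in $\Mod_k$.

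Given a $c$-approximation $u$, define a system $B'$ and a map $B'\to B$ by
\[
B'_1=B_1,\qquad B'_3=R_3\otimes_{R_1}B_1,\qquad B'_2=B'_3\times_{B_3}B_2.
\]
The map $A_3\to B_3$ is surjective on $\pi_0$ and factors through $B'_3$. So the square defining $B'_2$ is a Milnor square. By (a) and (b),
\[
h(B')\simeq h_1(B_1)\times_{h_3(B'_3)}\bigl(h_3(B'_3)\times_{h_3(B_3)}h_2(B_2)\bigr)\simeq h(B).
\]
The same computation with $\Map(A_i,-)$ in place of $h_i$ shows that $u$ lifts to $u':A\to B'$. The same computation in $\Mod_k$ shows that $B'_1\times_{B'_3}B'_2\simeq B_1\times_{B_3}B_2$. Hence the fibers of $u'$ satisfy $I'_1\oplus I'_2\simeq I'_3$. Since $A$ is coCartesian, we find
\[
I'_1=I_1,\qquad I'_3\simeq R_3\otimes_{R_1}I_1,\qquad I'_2\simeq\cofib(R_1\to R_3)\otimes_{R_1}I_1.
\]
So $u'$ is a $c$-approximation, and $I'_2$ is $(c+1)$-connective.

Apply the construction to $u'$ with the indices $1$ and $2$ exchanged. We obtain $u'':A\to B''$ with $h(B'')\simeq h(B')$ and $I''_1\oplus I''_2\simeq I''_3\simeq R_3\otimes_{R_2}I'_2$. Thus $u''$ is a $(c+1)$-approximation.

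Let $B^{(0)}$ be the system with $B^{(0)}_j=R_j$ and the zero algebra in the other two places. By (a), $h(B^{(0)})\simeq h_j(R_j)$. Multiplication defines $A\to B^{(0)}$. On fiber products in $\Mod_k$ it induces the identity of $R_j$, and $I_3=A_3$ is connective. So it is a $0$-approximation. By iteration we obtain a tower $A\to\cdots\to B^{(1)}\to B^{(0)}$ in which $A\to B^{(c)}$ is a $c$-approximation and $h$ inverts each $B^{(c+1)}\to B^{(c)}$. Each component of this tower is convergent. By (b), $h(A)\simeq\lim_ch(B^{(c)})\simeq h_j(R_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{patching}]
Let $X\in\LLL$. By Proposition~\ref{ambi}, the functor $Y\mapsto\Map(X,\iota Y)=\lim_i\Map(X_i,f_i^*Y)$ is a small limit of corepresentable functors. Since $\MMM_R$ has small colimits, it is corepresentable. So $\iota$ has a left adjoint $L$.

We show that the unit $X\to\iota LX$ is an equivalence. It suffices to treat the components $X_j\to f_j^*LX$ with $j$ as in Lemma~\ref{key}. Put $W=\theta^nR_j\otimes Z$. Since $\theta^n$ preserves relative tensor products, $\iota f_{j*}W$ is the system $\theta^nA\otimes Z$. Composition with $X_j\to f_j^*LX$ is therefore the map
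\[
\Map(f_j^*LX,W)\simeq\Map(X,\iota f_{j*}W)=h(A)\longrightarrow h_j(R_j)=\Map(X_j,W).
\]
It is an equivalence for every $Z$ by Lemma~\ref{key}. Now apply Corollary~\ref{cogen}.

For the counit $L\iota Y\to Y$, put $W=\theta^nR\otimes Z$. Composition with the counit is the map
\[
\Map(Y,W)\longrightarrow\Map(\iota Y,\iota W)\simeq\lim_i\Map_{\MMM_R}(Y,\theta^nR_i\otimes Z).
\]
It is an equivalence by the argument for (b), applied to the cone $R\to(R_i)$ of $R$-algebras. Corollary~\ref{cogen} completes the proof.
\end{proof}

\subsection{Conservativity and nilpotence}

\begin{Theorem}
\label{nilp}
Let $f:R\to S$ be a map in $\Alg_{n+1}(\PP_0)$ which is surjective on $\pi_0$, and put $J=\ker(\pi_0f)$.
\begin{enumerate}
\item If $n\ge0$ and $J$ is nilpotent, then $f^*:\MMM_R\to\MMM_S$ is conservative for every $\MMM\in\wPP_{n+1}$.
\item If $n\ge1$ and $f^*$ is conservative for $\MMM=\PP_n$, then $J$ is nilpotent.
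\end{enumerate}
\end{Theorem}

\begin{proof}
We prove (1). A square-zero extension $T'\to T$ by a connective module $N$ fits in a Milnor square $T'\simeq T\times_{T\oplus N[1]}T$, whose two projections are homotopic. By Theorem~\ref{patching}, base change along $T'\to T$ is conservative. Each $\tau_{\le t+1}R\to\tau_{\le t}R$ is such an extension, and $\pi_0R\to\pi_0S$ is a finite composite of such extensions \cite[7.4.1.26, 7.4.1.28]{HA}. Since $\MMM_R\simeq\lim_t\MMM_{\tau_{\le t}R}$, base change along $R\to\pi_0S$ is conservative. It factors through $f^*$.

We prove (2). The functor $f^*$ is conservative, preserves small colimits and has the left adjoint $f_*$. So it is monadic, and every $\theta^nR$-module is a geometric realization of modules of the form $f_*N$ \cite[4.7.3.5, 4.7.3.14]{HA}. Form the Amitsur complex $R\to S^\bullet$ in $R$-algebras, using the monad $S\otimes_R(-)$. It splits after base change to $S$. Hence $\Map(f_*N,-)\simeq\Map(N,f^*(-))$ sends $\theta^nR\to\theta^nS^\bullet$ to a limit diagram. It follows that $\theta^nR\to\theta^nS^\bullet$ is a limit diagram of modules, and therefore a limit diagram in $(\PP_n)_{\uni/}$.

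The fully faithful functor $\theta^{n-1}:\Alg_{n-1}(\PP_1)\to(\PP_n)_{\uni/}$ reflects limits. So $\LMod_R^{\cn}\simeq\Tot\LMod_{S^\bullet}^{\cn}$. Computing the maps from $R$ to the suspensions of $\bigoplus_\NN R$, we get $\bigoplus_\NN R\simeq\Tot\bigoplus_\NN S^\bullet$ as spectra. With $I=\fib(f)$, formula (\ref{amitsur}) gives
\[
\lim_m\textstyle\bigoplus_\NN I^{\otimes_Rm}=0.
\]
Put $G_m=\pi_0(I^{\otimes_Rm})$. Since $I$ is connective, the image of $G_m$ in $G_0=\pi_0R$ is $J^m$. By the Milnor sequence, the endomorphism $d:(x_m)\mapsto(x_m-\bar x_{m+1})$ of $\prod_m\bigoplus_\NN G_m$ is bijective. Here bars denote images under the transition maps.

We conclude by a diagonal argument, in the spirit of \cite{Em}. Suppose that for each $m$ there is $g_m\in G_m$ with nonzero image in $G_0$. Let $y_m\in\bigoplus_\NN G_m$ be $g_m$ placed in the $m$-th summand, and solve $dx=y$. The map $d$ acts on each summand separately and is injective there. So the part of $x$ in the $j$-th summand is $(\bar g_j,\dots,\bar g_j,g_j,0,0,\dots)$. Then every component of $x_0\in\bigoplus_\NN G_0$ is nonzero, which is impossible. Hence $J^m=0$ for some $m$.
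\end{proof}

\section{Higher categorified Koszul duality}
\label{KDsec}

Let $n\ge1$, and let $\epsilon:R\to k$ be a connective augmented $\E_{n+1}$-algebra. Put $\RRR=\theta^nR$. Through $\epsilon$, the unit $\uni$ of $\PP_n$ is both a left and a right $\RRR$-module.

\begin{Construction}
\label{constr}
By Proposition~\ref{ambi}, for $Z\in\PP_n$ and a left $\RRR$-module $Y$ we have
\[
\Map_\RRR(\uni\otimes Z,Y)\simeq\Map(Z,\uni\otimes_\RRR Y).
\]
Taking $Y=\uni$, we see that the left module $\uni$ has an endomorphism algebra $\EEE_R$ in $\Alg_1(\PP_n)$. The equivalence sends $g$ to $(\id\otimes g)\circ(\mu^r\otimes\id_Z)$. Apply this to the action $g:\uni\otimes\EEE_R\to\uni$. We find that $\mu^r:\uni\to\uni\otimes_\RRR\uni$ exhibits its target as a free left $\EEE_R$-module of rank one.

Since $\uni$ is a left $\RRR\otimes\EEE_R$-module, $\epsilon^*$ lifts to a morphism in $\PP_{n+1}$
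\[
\Phi_R=(-)\otimes_\RRR\uni:\RMod_\RRR(\PP_n)\longrightarrow\LMod_{\EEE_R}(\PP_n).
\]
By the previous paragraph, the unit $Z\to\epsilon^*\epsilon_*Z$ exhibits $\Phi_R(\epsilon_*Z)$ as the free $\EEE_R$-module on $Z$.
\end{Construction}

Theorem~\ref{main1} is the combination of the next two propositions.

\begin{Proposition}
\label{morita}
The restriction of $\Phi_R$ to torsion modules is an equivalence. The functor $\Phi_R$ is an equivalence if and only if $J$ is nilpotent.
\end{Proposition}

\begin{Proposition}
\label{descend}
There is an essentially unique $\KKK_n(R)\in\Alg_n(\PP_1)$ together with an equivalence $\theta^{n-1}\KKK_n(R)\simeq\EEE_R$ in $\Alg_1(\PP_n)$. Its underlying pointed object is $(\RMod^{\cn}_{\BAR^nR},k)$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{morita}]
Consider the map $\Map_\RRR(X,Y)\to\Map_{\EEE_R}(\Phi_RX,\Phi_RY)$. For $X=\epsilon_*Z$ its target is $\Map(Z,\epsilon^*Y)$, and the map is the adjunction equivalence of Proposition~\ref{ambi}. Since $\Phi_R$ preserves small colimits, the map is an equivalence for all torsion $X$ and all $Y$. So $\Phi_R$ is fully faithful on torsion modules. Their image contains the free modules and is closed under small colimits, so it is everything.

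This proves the first assertion. It also shows that $\Phi_R$ has a fully faithful left adjoint. Hence $\Phi_R$ is an equivalence exactly when it is conservative, that is, when $\epsilon^*$ is conservative. Now apply Theorem~\ref{nilp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descend}]
Put $B=\BAR R$, so that $\uni\otimes_\RRR\uni\simeq\theta^nB$. The usual adjunction between base change and restriction gives
\[
\Map(Z,\EEE_R)\simeq\Map_\RRR(\uni\otimes Z,\uni)\simeq\Map(\theta^nB\otimes Z,\uni).
\]
The unit of $\EEE_R$ corresponds to the augmentation $\theta^nB\to\uni$. By (F2) we obtain an equivalence of pointed objects
\[
\EEE_R\simeq(\RMod_{\theta^{n-1}B}(\PP_{n-1}),\uni).
\]
For $n=1$ this is the assertion.

Let $n\ge2$. Then $B$ is a connective augmented $\E_n$-algebra with $\pi_0B=\pi_0k$, whatever $J$ is. So $\Phi_B$ is an equivalence by Proposition~\ref{morita}. It sends $\uni$ to the free $\EEE_B$-module. By induction on $n$, we have
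\[
\EEE_R\simeq\theta\EEE_B\simeq\theta^{n-1}\KKK_{n-1}(B)
\]
as pointed objects. The functor $\theta^{n-1}:\Alg_{n-1}(\PP_1)\to(\PP_n)_{\uni/}$ is fully faithful and symmetric monoidal. So the algebra structure on $\EEE_R$ comes from a unique algebra structure on $\KKK_{n-1}(B)$ in $\Alg_{n-1}(\PP_1)$. This is $\KKK_n(R)$. Its underlying pointed object is that of $\KKK_{n-1}(B)$, namely $(\RMod^{\cn}_{\BAR^{n-1}B},k)$.
\end{proof}

\section{Comparison with the Koszul dual algebra}
\label{algsec}

\subsection{Algebraization}
We keep the notation of Section~\ref{KDsec}. Recall the right adjoint $\mathsf{E}:\Alg_n(\PP_1)\to\Alg_{n+1}(\Mod_k)$ from (F4). The following identification is parallel to \cite[Section 4.1]{Iw}.

\begin{Proposition}
\label{alg}
We have $\mathsf{E}(\KKK_n(R))\simeq\DD_{n+1}(R)$. Let $\alpha:\theta\DD_{n+1}(R)\to\KKK_n(R)$ be the counit. Then $\widehat{\Phi}_R$ is $\Phi_R$ followed by restriction along $\theta^{n-1}\alpha$.
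\end{Proposition}

\begin{proof}
Let $C\in\Alg_{n+1}(\Mod_k)$. By (F4) and (F1), maps $C\to\mathsf{E}(\KKK_n(R))$ are the same as algebra maps $\theta^nC\to\EEE_R$. By the definition of $\EEE_R$, these are the algebra maps $\theta^n(R\otimes_kC)\simeq\RRR\otimes\theta^nC\to\uni$ extending $\theta^n\epsilon$. By (F1) and (F4) again, these are the maps $R\otimes_kC\to k$ extending $\epsilon$. This is the universal property of $\DD_{n+1}(R)$. Under these identifications $\alpha$ corresponds to the Koszul pairing, and $\widehat{\Phi}_R$ is by definition $(-)\otimes_\RRR\uni$ with the action given by that pairing.
\end{proof}

\begin{Example}
Let $k=\ZZ_p$ and $R=\ZZ_p\oplus\mathbf{Q}_p$, the trivial square-zero extension. The underlying module of $\DD_{n+1}(R)$ is the $k$-linear dual of $\BAR^{n+1}R$. The map $k\to\BAR^{n+1}R$ is an equivalence modulo $p$, and $k$ is $p$-complete. So $\DD_{n+1}(R)\simeq k$. The dual algebra retains nothing of $R$, although $\Phi_R$ is an equivalence.
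\end{Example}

\subsection{Finiteness}
In this subsection $k$ is a regular noetherian ring, so every finitely generated $k$-module is perfect. A bounded below $k$-module is {\it of finite type} if all its homotopy groups are finitely generated.

\begin{Lemma}
\label{ft}
Let $C$ be a connective augmented $\E_1$-algebra such that $\ker(\pi_0C\to k)$ is nilpotent. Then $C$ is of finite type if and only if $\BAR C$ is.
\end{Lemma}

\begin{proof}
Connective modules of finite type are closed under tensor products and geometric realizations. This gives one direction.

Suppose that $\BAR C$ is of finite type. The Amitsur complex $k^\bullet$ of $C\to k$ has terms $(\BAR C)^{\otimes_kp}$. So each $\Tot_mk^\bullet$ is of finite type. Put $I=\fib(C\to k)$, and choose $a\ge1$ such that $\pi_0(I^{\otimes_Ca})\to\pi_0C$ is zero. The bimodule map $I^{\otimes_Ca}\to C$ then lifts to $\tau_{\ge1}C$. Hence $I^{\otimes_Cab}\to C$ factors through the $b$-connective module $(\tau_{\ge1}C)^{\otimes_Cb}$. By (\ref{amitsur}), $\pi_iC$ embeds in $\pi_i\Tot_{ab-1}k^\bullet$ for $i<b$. So $\pi_iC$ is finitely generated.
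\end{proof}

\begin{Lemma}
\label{indcoh}
Let $B$ be a connective augmented $\E_1$-algebra with $\pi_0B=k$, and put $D=\mathsf{E}(\RMod_B^{\cn},k)$. The counit $\theta D\to\RMod_B^{\cn}$ is an equivalence if and only if $B$ is of finite type.
\end{Lemma}

\begin{proof}
Suppose that $B$ is of finite type. We use the standard comparison of Ind-coherent modules with all modules. Let $\Coh\subset\RMod_B$ consist of the modules $N$ with $\bigoplus_i\pi_iN$ finitely generated over $k$. Since $k$ is regular, $\Coh_{\ge0}$ is generated by $k$ under finite colimits, retracts and extensions. Hence $\LMod_D\simeq\Ind(\Coh)$, and the $t$-structure of (F4) is the one induced from $\Coh$ \cite[C.2.4.3]{SAG}. On $t$-truncated objects the counit is therefore the functor
\[
\Ind(\Coh_{\ge0}\cap\Coh_{\le t})\longrightarrow\tau_{\le t}\RMod_B^{\cn}.
\]
It is fully faithful because coherent modules are almost perfect \cite[7.2.4.17]{HA}. It is essentially surjective because each object of the target is a filtered colimit of $t$-truncations of connective perfect modules. Passing to the limit over $t$, we see that the counit is an equivalence.

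Conversely, $\tau_{\le t}\theta D$ is a full subcategory of $\LMod_D$ closed under filtered colimits, by (F4). So the truncation of $D$ is compact in it. If the counit is an equivalence, then $k$ is compact in $\tau_{\le t}\RMod_B^{\cn}$ for every $t$. That is, $k$ is an almost perfect $B$-module. Hence $k\otimes_Bk$ is of finite type, and so is $B$ by Lemma~\ref{ft}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{descend}, the underlying functor of $\alpha$ is the counit of Lemma~\ref{indcoh} for $B=\BAR^nR$. So $\alpha$ is an equivalence exactly when $\BAR^nR$ is of finite type. We have $\pi_0\BAR^iR=k$ for $i\ge1$. By Lemma~\ref{ft}, the condition is therefore equivalent to $\BAR R$ being of finite type. Together with Propositions~\ref{morita} and~\ref{alg}, this proves (1).

If $J$ is nilpotent and $R$ is of finite type, then $\Phi_R$ and $\alpha$ are equivalences, and so is $\widehat{\Phi}_R$. Conversely, suppose that $\widehat{\Phi}_R$ is an equivalence. Then $\epsilon^*$ is conservative. So $J$ is nilpotent by Theorem~\ref{nilp}, and $\Phi_R$ is an equivalence. Hence restriction along $\theta^{n-1}\alpha$ is an equivalence. The unit of the adjunction between base change and this restriction, evaluated on the free module, is $\theta^{n-1}\alpha$. Thus $\theta^{n-1}\alpha$ is an equivalence, and so is $\alpha$ by (F1). By (1) and Lemma~\ref{ft}, $R$ is of finite type.
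\end{proof}

\subsection{Arbitrary augmented algebras}
Let $k$ be a field. An Artin algebra is an almost Artin algebra with finitely many nonzero homotopy groups. We use two results of Lurie \cite[X, Theorem 4.0.8, Sections 4.4, 4.5]{DAG}. First, Artin $\E_{n+1}$-algebras satisfy $A\simeq\DD_{n+1}\DD_{n+1}(A)$. Second, $D\mapsto\Map(\DD_{n+1}(-),D)$ is a fully faithful functor from augmented $\E_{n+1}$-algebras to functors on Artin algebras.

\begin{Corollary}
\label{formal}
For every augmented $\E_{n+1}$-algebra $D$ over the field $k$,
\[
\LMod_{\theta^nD}(\PP_n)\simeq\lim_{\DD_{n+1}(A)\to D}\RMod_{\theta^nA}(\PP_n),
\]
where $A$ runs through Artin $\E_{n+1}$-algebras. In particular, for every augmented $\E_{n+1}$-algebra $R$,
\[
\LMod_{\theta^n\DD_{n+1}(R)}(\PP_n)\simeq\lim_{R\to A}\RMod_{\theta^nA}(\PP_n).
\]
\end{Corollary}

\begin{proof}
Write $\DD=\DD_{n+1}$ and $F(C)=\RMod_{\theta^nC}(\PP_n)\in\PP_{n+1}$. Up to reversing the outer multiplication, $F$ is $\theta^{n+1}$. So it is symmetric monoidal and preserves weakly contractible colimits. The Koszul pairings give maps $F(\DD A)\to F(A)^\vee$, natural in $A$ and dual to $\widehat{\Phi}_A$. They are equivalences for Artin $A$ by Theorem~\ref{main2}.

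The full faithfulness quoted above says that $D$ is the colimit of the $\DD A$ over all augmented maps $\DD A\to D$. The index category has the initial object given by $A=k$, so it is weakly contractible. Hence $F(D)\simeq\colim F(A)^\vee$. Applying $\Fun_{\PP_n}(-,\PP_n)$ gives the first formula. The second follows from $\Map(\DD A,\DD R)\simeq\Map(R,\DD\DD A)\simeq\Map(R,A)$.
\end{proof}

\section{Deformation theory}
\label{deformsec}

Again $k$ is any connective $\E_\infty$-ring. Let $n\ge1$ and $\DDD\in\PP_n$.

\subsection{Hochschild cohomology}
By (F3), $\DDD$ has an endomorphism algebra $\End(\DDD)\in\Alg_1(\wPP_n)$. We apply the right adjoint of (F3) to it $n-1$ times, each time taking endomorphisms of the unit. The result is the {\it center} $\ZZZ(\DDD)\in\Alg_n(\wPP_1)$. For $\KKK\in\Alg_n(\PP_1)$, the maps $\KKK\to\ZZZ(\DDD)$ classify the left $\theta^{n-1}\KKK$-module structures on $\DDD$.

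Suspension is fully faithful on $\ZZZ(\DDD)$, because $\ZZZ(\DDD)$ is a $\kappa_0$-filtered colimit of connective parts of $t$-structures. For $M\in\PP_0$, we may therefore define $\HH^\bullet(\DDD/k;M)$ as the $\mathbb{V}$-small spectrum whose $i$-th space is $\Map_{\ZZZ(\DDD)}(\uni,M[i]\otimes\uni)$.

For $M=k$ this spectrum underlies the $\E_{n+1}$-algebra $\mathsf{E}(\ZZZ(\DDD))$, formed in $\mathbb{V}$, which represents $C\mapsto\Map(\theta^nC,\End(\DDD))$. It is thus the Hochschild cohomology of \cite[Section 6]{Iw} whenever the latter exists.

\subsection{Deformations and obstructions}
Write $n\PRTTT$ for $\PP_n$ formed over the sphere spectrum. For a connective $k$-algebra $R$, the $\infty$-category of $\theta^nR$-modules is the same whether it is formed over $k$ or over the sphere spectrum \cite[Section 3.4]{Iw}. In particular, $\RMod_{\theta^nk}(n\PRTTT)\simeq\PP_n$. For a map of connective $\E_{n+1}$-rings $R\to k$, we define
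\[
\Def_\DDD(R)=\RMod_{\theta^nR}(n\PRTTT)^{\simeq}\times_{\PP_n^{\simeq}}\{\DDD\},
\]
using base change along $R\to k$. For Artin algebras over a field this is the deformation space of \cite[Section 7]{Iw}.

\begin{proof}[Proof of Theorem~\ref{main4}]
Part (1) follows from Theorem~\ref{patching} over the sphere spectrum, by taking fibers over $\DDD$.

In (2), the equivalence $\Phi_R$ identifies base change with the forgetful functor. So $\Def_\DDD(R)$ is the space of left $\theta^{n-1}\KKK_n(R)$-module structures on $\DDD$. This is the space of $\E_n$-algebra maps $\KKK_n(R)\to\ZZZ(\DDD)$.

We prove (3). Put $N=M[n+1]$ and let $T=k\oplus N$, an $\E_\infty$-algebra. The squares $k\oplus M[i]\simeq k\times_{k\oplus M[i+1]}k$ are Milnor squares, and $\Def_\DDD(k)$ is contractible. By (1),
\[
\Def_\DDD(k\oplus M)\simeq\Omega^{n+1}\Def_\DDD(T).
\]
For $0\le j\le n$ and $X\in\MMM\in\wPP_{j+1}$, let $Q(\MMM,X)$ be the fiber over $X$ of the base change map
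\[
\LMod_{\theta^jT}(\MMM)^{\simeq}\simeq\Map((\theta^{j+1}T)^\vee,\MMM)\longrightarrow\MMM^{\simeq}.
\]
It is pointed by $\theta^jT\otimes X$, and $Q(\PP_n,\DDD)=\Def_\DDD(T)$. By Theorem~\ref{nilp} (1), an endomorphism of $\theta^jT\otimes X$ lifting $\id_X$ is invertible. So $\Omega Q(\MMM,X)$ is the fiber over $\id_X$ of
\[
\Map_\MMM(X,\theta^jT\otimes X)\longrightarrow\Map_\MMM(X,X).
\]
If $j\ge1$, then $\theta^jT$ is dualizable and the source is $\Map((\theta^jT)^\vee,\End(X))$. Hence $\Omega Q(\MMM,X)\simeq Q(\End(X),\id_X)$ as pointed spaces. If $j=0$, then $T\otimes X\simeq X\oplus(N\otimes X)$ and the fiber is $\Map(X,N\otimes X)$. Therefore
\[
\Omega^{n+1}\Def_\DDD(T)\simeq\Omega Q(\ZZZ(\DDD),\uni)\simeq\Map_{\ZZZ(\DDD)}(\uni,M[n+1]\otimes\uni),
\]
which is (3).

In (4), the map $k\to k\oplus M[1]$ is surjective on $\pi_0$. By (1) and (3) there is a fiber sequence
\[
\Def_\DDD(R')\longrightarrow\Def_\DDD(R)\longrightarrow\Omega^\infty(\HH^\bullet(\DDD/k;M)[n+2]).
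\]
The obstruction is the connected component of the image of the given deformation. It is zero exactly when the deformation lifts to $R'$.
\end{proof}

\begin{Example}
\label{witt}
Let $k$ be a perfect field of characteristic $p$. The map of truncated Witt vectors $W_{m+1}(k)\to W_m(k)$ is a square-zero extension by $k$, so it is a pullback of $k\to k\oplus k[1]$. Hence a deformation of $\DDD$ to $W_m(k)$ lifts to $W_{m+1}(k)$ if and only if a class in $\HH^{n+2}(\DDD/k;k)$ vanishes. When it vanishes, the equivalence classes of lifts form a torsor under $\HH^{n+1}(\DDD/k;k)$.
\end{Example}

\end{document}
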